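\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{Triangle-independent sets, cuts and pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph with $n$ vertices and $m$ edges. Let $\alpha_1(G)$ be the
largest size of an edge set meeting each triangle at most once, and let
$\tau_B(G)$ be the least number of edges whose deletion makes $G$ bipartite.
Norin and Sun proved that $\alpha_1(G)+\tau_B(G)\le n^2/4$, and Puleo proved
that $\alpha_1(G)+m\le n^2/2$. We show that
\[
\alpha_1(G)+\tau_B(G)\le \frac{n^2}{4}
-\frac1{10}\Big(\frac{n^2}{2}-m-\alpha_1(G)\Big),
\]
and determine all cases of equality. We also show that a graph with
$\alpha_1(G)+\tau_B(G)=n^2/4-\delta$ can be made complete multipartite by
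changing at most $12\delta$ adjacencies. The constants $1/10$ and $12$ are both
best possible.
\end{abstract}
\maketitle

\section{Introduction}

How many edges must be deleted to make a graph bipartite, if its triangles are
constrained in some way? Write $\tau_B(G)$ for the least number of deletions
needed for a (finite, simple) graph $G$. One way to constrain the triangles is
to require a large \emph{triangle-independent} set, that is, a set of edges no
two of which lie in a common triangle. Write $\alpha_1(G)$ for the largest size
of such a set. Throughout, $n=|V(G)|$ and $m=|E(G)|$. The \emph{join}
$G_1\vee\dots\vee G_k$ is the disjoint union of the $G_i$ together with all
edges between different $G_i$.

The following theorem settled a conjecture of Lehel and of Puleo~\cite{P15},
and with it a weaker conjecture of Erd\H{o}s, Gallai and Tuza~\cite{EGT}.
The earlier bounds were $5n^2/16$, due to Puleo~\cite{P15}, and
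$4403n^2/15000$, due to Xu~\cite{Xu}.

\begin{thm}[Norin and Sun~\cite{NS}]\label{t:NS}
Every graph $G$ satisfies $\alpha_1(G)+\tau_B(G)\le n^2/4$, with equality
exactly for the joins of balanced complete bipartite graphs.
\end{thm}

Puleo~\cite{P15} had shown that $\alpha_1(G)+m\le n^2/2$, with the same
extremal graphs. Thus the two quantities
\[
\delta(G)=\frac{n^2}{4}-\alpha_1(G)-\tau_B(G),\qquad
\lambda(G)=n^2-2m-2\alpha_1(G)
\]
are non-negative and vanish together. Our main result is the best possible
lower bound on the first by a multiple of the second. Let $C_5[s]$ be the
pentagon with every vertex replaced by an independent set of size $s$.

\begin{thm}\label{t:main}
Every graph $G$ satisfies $\delta(G)\ge\lambda(G)/20$. Equivalently,
\begin{equation}\label{e:main}
9\alpha_1(G)+10\tau_B(G)\le 2n^2+m.
\end{equation}
Equality holds if and only if, for some $k\ge0$, either
\begin{itemize}
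\item $G=K_{t_1,t_1}\vee\dots\vee K_{t_k,t_k}$, or
\item $G=C_5[s]\vee K_{t_1,t_1}\vee\dots\vee K_{t_k,t_k}$, and
$|\sum_i\varepsilon_it_i|\in\{0,s\}\cup[4s,\infty)$ for all
$\varepsilon_1,\dots,\varepsilon_k\in\{-1,0,1\}$.
\end{itemize}
\end{thm}

Graphs of the second kind have $\lambda(G)=5s^2$. So Theorem~\ref{t:main}
contains Theorem~\ref{t:NS}, and improves its bound for every graph that is not
extremal there. The graphs $C_5[s]\vee K_{t,t}$ with $t\ge 4s$ show that the
constant $1/20$ is optimal even when $\lambda(G)=o(n^2)$.

The same proof gives a stability theorem, again with the optimal constant.
Here $K_{0,b}$ denotes the edgeless graph on $b$ vertices.

\begin{thm}\label{t:stab}
For every graph $G$ and every $\theta\in[0,1]$ there is a graph
$J=K_{a_1,b_1}\vee\dots\vee K_{a_k,b_k}$ on $V(G)$, with $a_i,b_i\ge0$, such that
\begin{equation}\label{e:stab}
\frac{\theta}{12}\,|E(G)\triangle E(J)|
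+\frac{1-\theta}{4}\sum_{i}(a_i-b_i)^2\le\delta(G).
\end{equation}
In particular, $G$ can be made complete multipartite by changing at most
$12\delta(G)$ adjacencies. This many changes are necessary for $G=C_5[s]$.
\end{thm}

Taking $\theta=1/2$ gives a single $J$ within $24\delta(G)$ changes of $G$ with
$\sum_i(a_i-b_i)^2\le8\delta(G)$. We cannot ask for $a_i=b_i$: the graph
$K_{t-1,t+1}$ has $\delta=1$, but differs in at least $t-2$ pairs from every
other complete multipartite graph on its vertex set.

The equality case of Theorem~\ref{t:NS} concerns only even $n$. We also find
the extremal graphs of odd order.

\begin{cor}\label{c:odd}
Let $n$ be odd. Then $\alpha_1(G)+\tau_B(G)=\lfloor n^2/4\rfloor$ if and only
if $G=G_0\vee K_{t_1,t_1}\vee\dots\vee K_{t_k,t_k}$ for some $k\ge0$, where
either $G_0=K_{j,j+1}$ with $j\ge0$, or $G_0=C_5$ and no sum
$\sum_i\varepsilon_it_i$ with $\varepsilon_i\in\{-1,0,1\}$ equals $2$ or $3$.
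\end{cor}

For triangle-free graphs \eqref{e:main} reads $5\tau_B(G)\le n^2-4m$, and we
claim no novelty in this case. For $m\le n^2/5$ it follows from the bound
$\tau_B(G)\le m-4m^2/n^2$ of Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS}.
For $m\ge n^2/5$, Erd\H{o}s, Gy\H{o}ri and Simonovits~\cite{EGS} showed that
blow-ups of the pentagon are the worst case; see~\cite{KRS} for an extension
to larger cliques.

Let us outline the argument. As in~\cite{NS}, we fix a triangle-independent
set $S$, remove a set of vertices chosen by a local rule, and apply induction
to the rest. In~\cite{NS} the removed set consists of the $S$-neighbors of the
two ends of a random edge of $S$. We instead take a random \emph{vertex} $u$,
and remove its $S$-neighbors together with all its non-neighbors in $G$.
Separating these two sets from each other already proves the inequality of
Theorem~\ref{t:NS}, by a count of triples. To go further we improve this cut.
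We choose an $S$-neighbor $v$ of $u$ and reassign, with a bias towards the
better side, the non-neighbors of $u$ that are not $S$-neighbors of $v$.

Several ingredients have precedents. Cuts defined by the neighborhood of a
vertex or of an edge appear in~\cite{EFPS}. Repeatedly splitting off the
non-neighbors of a vertex is Erd\H{o}s's degree majorization, which
F\"uredi~\cite{Fur} used to prove stability for Tur\'an's theorem. With a
random vertex it is the pivot algorithm of Ailon, Charikar and
Newman~\cite{ACN}. Counting the non-edges forced by a vertex with neighbors on
both sides of a cut is standard; see for instance~\cite{KRS}. The proofs below
do not rely on any of these results, or on Theorem~\ref{t:NS}.

Section~\ref{s:prelim} sets up the counting, and Section~\ref{s:key} proves
the main lemma. The inequalities are deduced in Section~\ref{s:ineq}, and the
extremal graphs are determined in Section~\ref{s:ext}.

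\section{Proofs of Theorems~\ref{t:main} and~\ref{t:stab}}

\subsection{Preliminaries}\label{s:prelim}
Following~\cite{NS}, we work with a \emph{trigraph} $(V,C,S)$. This is a graph
$G$ on $V$ whose edge set is partitioned into $C$ and a triangle-independent
set $S$, not necessarily maximum. We use $S$ and $C$ also for the corresponding
adjacency matrices, and put $E=S+C$. Let $N(u,v)=1-E(u,v)$, so that
$N(u,u)=1$. Triangle-independence says that
\begin{equation}\label{e:ti}
S(u,v)=S(u,w)=1\quad\Longrightarrow\quad N(v,w)=1.
\end{equation}
For $X,Y\subseteq V$ let $S(X,Y)=\sum_{x\in X,y\in Y}S(x,y)$, and similarly
for $C$, $E$ and $N$. Let $e(X)=E(X,X)/2$ and $\tau(X)=\tau_B(G[X])$, and define
\[
\delta(X)=\frac{|X|^2}{4}-\tau(X)-\frac{S(X,X)}2,\qquad
\lambda(X)=N(X,X)-S(X,X).
\]
If $|S|=\alpha_1(G)$, then $\delta(V)=\delta(G)$ and $\lambda(V)=\lambda(G)$.

For disjoint $X$ and $Y$, combining optimal cuts of $G[X]$ and $G[Y]$ in the
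better of the two possible ways gives
$\tau(X\cup Y)\le\tau(X)+\tau(Y)+E(X,Y)/2$. Hence
\begin{equation}\label{e:glue}
\delta(X\cup Y)\ge\delta(X)+\delta(Y)+\tfrac12N(X,Y)-S(X,Y).
\end{equation}

Each $u\in V$ partitions $V$ into the sets
\[
A_u=\{w:S(u,w)=1\},\quad B_u=\{w:N(u,w)=1\},\quad Z_u=\{w:C(u,w)=1\}.
\]
Note that $u\in B_u$. By \eqref{e:ti}, $A_u$ is independent in $G$, and
$A_v\subseteq B_u$ for every $v\in A_u$. Put $U_u=A_u\cup B_u$ and
$h(u)=|B_u|-|A_u|$. Three quantities record the effect of removing $U_u$:
\begin{align*}
g(u)&=4\delta(U_u)+2N(U_u,Z_u)-4S(U_u,Z_u),\\
\ell(u)&=\lambda(U_u)+2N(U_u,Z_u)-2S(U_u,Z_u),\\
D(u)&=e(B_u)+N(A_u,B_u)+N(U_u,Z_u).
\end{align*}
By \eqref{e:glue} and the definition of $\lambda$,
\begin{equation}\label{e:step}
4\delta(V)\ge4\delta(Z_u)+g(u),\qquad \lambda(V)=\lambda(Z_u)+\ell(u).
\end{equation}
The number $D(u)$ counts the changes that turn $G$ into the join of $G[Z_u]$
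and the complete bipartite graph with parts $A_u$ and $B_u$. Finally, let
\begin{gather*}
p=\tr(SNN),\qquad q=\tr(CNN),\qquad r=\tr(SCN),\\
H=\sum_{u\in V}h(u)^2,\qquad T=\sum_{u\in V}\tau(U_u).
\end{gather*}

\begin{lem}\label{l:count}
In every trigraph, $T\le(p+q)/2$ and
\begin{align*}
\sum_ug(u)&=H+2p+2q+2r-4T,\\
\sum_u\ell(u)&=H+2p+q+2r,\\
\sum_uD(u)&=\tfrac32(p+q)+r.
\end{align*}
\end{lem}

\begin{proof}
We omit the subscript $u$, and all sums are over $u\in V$. We have $S(A,Z)=0$
by \eqref{e:ti}. Counting a triple from each of its vertices gives
\begin{gather*}
\sum S(B,B)=\sum N(A,B)=p,\qquad \sum C(B,B)=\sum N(B,Z)=q,\\
\sum C(A,B)=\sum N(A,Z)=\sum S(B,Z)=r.
\end{gather*}
Since $A$ is independent, $\tau(U)\le e(B)$, and $\sum e(B)=(p+q)/2$. This
bounds $T$. Next, $|U|^2=h^2+4|A||B|$ and $S(U,U)=2S(A,B)+S(B,B)$, so
\begin{align*}
4\delta(U)&=h^2+4N(A,B)+4C(A,B)-2S(B,B)-4\tau(U),\\
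\lambda(U)&=h^2+4N(A,B)+2C(A,B)-2S(B,B)-C(B,B).
\end{align*}
Summing over $u$ yields the three identities.
\end{proof}

In particular,
\begin{equation}\label{e:easy}
\sum_ug(u)\ge H+2r.
\end{equation}
Thus some $u$ has $g(u)\ge0$, and \eqref{e:step} gives $\delta(V)\ge0$ by
induction. This is the promised short proof of the inequality in
Theorem~\ref{t:NS}.

\subsection{Improving the cut}\label{s:key}
Call a trigraph \emph{basic} if $G$ is a join of graphs of the form $K_{t,t}$
or $C_5[s]$, and $S$ consists of the edges inside these factors.

\begin{lem}\label{l:key}
In every trigraph,
\begin{equation}\label{e:key}
4T\le H+\tfrac32(p+q)+\tfrac53r.
\end{equation}
If equality holds and $q=r=0$, then the trigraph is basic.
\end{lem}

\begin{proof}
Let
\[
R(u)=h(u)^2+3e(B_u)+\tfrac53C(A_u,B_u)-4\tau(U_u).
\]
Then \eqref{e:key} says that $\sum_uR(u)\ge0$. If $A_u=\emptyset$, then
$h(u)\geq 1$ and $\tau(U_u)\le e(B_u)/2$, so $R(u)>0$.

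\medskip\noindent\emph{Step 1: passing to edges.}
For $v\in A_u$ define
\begin{align*}
\Phi(u,v)=R(u)&+\big[N(A_u,A_v)-S(A_u,B_u\cap B_v)\big]\\
&-\big[C(A_u,A_v)-S(A_u,B_u\cap Z_v)\big].
\end{align*}
For fixed $u$, each bracket sums to zero over $v\in A_u$. Indeed, the two terms
of the first bracket count the triples $(v,x,w)\in A_u\times A_u\times V$ with
$S(v,w)=N(x,w)=1$ and with $S(x,w)=N(v,w)=1$, respectively. (In the latter case
$w\in B_u$ is automatic.) Exchanging $v$ and $x$ shows that the counts agree.
The second bracket is the same with $C$ in place of $N$. Therefore
\begin{equation}\label{e:edges}
\sum_{u:A_u\ne\emptyset}R(u)=
\sum_{uv\in S}\Big(\frac{\Phi(u,v)}{|A_u|}+\frac{\Phi(v,u)}{|A_v|}\Big).
\end{equation}
We show that each term on the right is non-negative.

\medskip\noindent\emph{Step 2: a random cut of $U_u$.}
Fix $uv\in S$ and put
\[
A=A_u,\quad A'=A_v,\quad O=B_u\cap B_v,\quad Q=B_u\cap Z_v,\quad
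M=N(A,A')+\tfrac23C(A,A').
\]
Then $B_u$ is the disjoint union of $A'$, $O$ and $Q$. For $w\in O\cup Q$ let
\begin{gather*}
x_w=E(w,A),\qquad y_w=E(w,A'),\qquad c_w=C(w,A),\qquad c'_w=C(w,A'),\\
\mu_w=\min(x_w,y_w),\qquad \varphi_w=\tfrac23(x_w+y_w)+\tfrac83\mu_w.
\end{gather*}
Place the independent sets $A$ and $A'$ on opposite sides, and assign the
vertices of $O\cup Q$ independently as follows. A vertex of $Q$ joins $A$ with
probability $1/4$. A vertex of $O$ joins, with probability $5/6$, whichever of
$A$ and $A'$ contains fewer of its neighbors, ties being broken arbitrarily.
All these probabilities lie in $[1/6,5/6]$, so an edge inside $O\cup Q$ is
uncut with probability at most $13/18$. Taking expectations,
\[
4\tau(U_u)\le\sum_{w\in Q}(x_w+3y_w)+\sum_{w\in O}\varphi_w
+\tfrac{26}9e(O\cup Q).
\]
Substitute this into $\Phi(u,v)$, using $S(w,A)=x_w-c_w$ and
\[
e(B_u)=e(O\cup Q)+\sum_{w\in O\cup Q}y_w,\qquad
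C(A,B_u)=C(A,A')+\sum_{w\in O\cup Q}c_w.
\]
Each $w\in Q$ contributes $\frac23c_w\ge0$, and we obtain
\begin{equation}\label{e:uv}
\Phi(u,v)\ge h(u)^2+M+\tfrac19e(O)
+\sum_{w\in O}\big(3y_w-x_w+\tfrac83c_w-\varphi_w\big).
\end{equation}
Exchanging the roles of $u$ and $v$ gives
\begin{equation}\label{e:vu}
\Phi(v,u)\ge h(v)^2+M+\tfrac19e(O)
+\sum_{w\in O}\big(3x_w-y_w+\tfrac83c'_w-\varphi_w\big).
\end{equation}

\medskip\noindent\emph{Step 3: combining the two ends.}
Let $a=|A|$, $b=|A'|$ and $\omega=|O|$. By symmetry assume that $d=a-b\ge0$.
We have $h(v)\ge\omega+d$ and $h(u)\ge\omega-d$. The latter implies
$h(u)^2\ge\omega^2-2\omega d$, since the right side is at most $0$ when
$\omega<d$. Hence
\[
b\,h(u)^2+a\,h(v)^2\ge(a+b)\omega^2+2\omega d^2+ad^2.
\]
Together with \eqref{e:uv} and \eqref{e:vu}, this gives
\begin{equation}\label{e:sum}
b\,\Phi(u,v)+a\,\Phi(v,u)\ge
ad^2+(a+b)\big(\omega-\sqrt M\big)^2+\frac{a+b}9e(O)+\sum_{w\in O}\psi_w,
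\end{equation}
where
\begin{align*}
\psi_w={}&2(a+b)\sqrt M+\tfrac83(bc_w+ac'_w)+2d^2\\
&+(3a-b)x_w+(3b-a)y_w-(a+b)\varphi_w.
\end{align*}

\medskip\noindent\emph{Step 4: $\psi_w\ge0$ for every $w\in O$.}
Omit the subscript $w$, and write $c=\gamma x$ and $c'=\gamma'y$ with
$\gamma,\gamma'\in[0,1]$. Consider a neighbor of $w$ in $A$ and a neighbor of
$w$ in $A'$. If both are $S$-neighbors of $w$, they are non-adjacent by
\eqref{e:ti}. If exactly one is, then \eqref{e:ti} shows that they are not
joined by an edge of $S$. Therefore
\begin{align*}
M&\ge(x-c)(y-c')+\tfrac23\big((x-c)c'+c(y-c')\big)\\
&=xy\Big(1-\frac{\gamma+\gamma'+\gamma\gamma'}3\Big)
\ge\mu^2\Big(1-\frac{\gamma+2\gamma'}3\Big)^2.
\end{align*}
Write $z_+=\max(z,0)$. As $c\ge\gamma\mu$ and $c'\ge\gamma'\mu$, we get
\begin{align*}
2(a+b)\sqrt M+\tfrac83(bc+ac')
&\ge2(a+b)\mu+\tfrac23\mu\big((3b-a)\gamma+2(a-b)\gamma'\big)\\
&\ge2(a+b)\mu-\tfrac23(a-3b)_+\,\mu.
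\end{align*}
Consequently
\[
3\psi\ge6d^2+(7a-5b)x+(7b-5a)y-2(a+b)\mu-2(a-3b)_+\,\mu.
\]
If $5a\le7b$, then $(a-3b)_+=0$, and the coefficients of $x$ and $y$ are
non-negative with sum $2(a+b)$. So $\psi\ge0$. If $5a>7b$, we use $x\ge\mu$ and
$y\le b$ to obtain
\[
3\psi\ge(6a^2-17ab+13b^2)+\big(5a-7b-2(a-3b)_+\big)\mu.
\]
The quadratic form is positive definite, as $17^2<4\cdot6\cdot13$. The
coefficient of $\mu$ is at least $\min(5a-7b,\,3a-b)>0$. So again $\psi\ge0$.
By \eqref{e:edges} and \eqref{e:sum}, this proves \eqref{e:key}.

\medskip\noindent\emph{Step 5: equality.}
Suppose that $q=r=0$. Then, by \eqref{e:ti}, no three vertices span exactly one
edge of $C$, so ``$C(u,v)=0$'' is an equivalence relation. Thus $G$ is the join
of the subgraphs induced by the classes, and $S$ consists of the edges inside
the classes.

Suppose also that \eqref{e:key} is an equality. Then every vertex is incident
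with $S$, and for every $uv\in S$ all terms on the right of \eqref{e:sum}
vanish. In particular, the ends of every edge of $S$ have equal $S$-degrees.
Choose an edge $uv\in S$ in a given class. This class is $A\cup A'\cup O$, and
we have $a=b$, $e(O)=0$ and $M=N(A,A')=\omega^2$.

If $\omega=0$, the class induces $K_{a,a}$. Otherwise, for each $w\in O$,
\[
0=\psi_w=4a\big(\sqrt M-\mu_w\big)+\tfrac{2a}3(x_w+y_w-2\mu_w).
\]
Since $M\ge x_wy_w$, it follows that $x_w=y_w=\omega$. Let $X\subseteq A$ and
$X'\subseteq A'$ be the sets of neighbors of $w$. The $\omega^2$ pairs in
$X\times X'$ are non-adjacent, so they are all the non-adjacent pairs in
$A\times A'$. Hence $X$ and $X'$ do not depend on $w$. The vertex $w$ has
$S$-degree $2\omega$ and shares an $S$-neighbor with $u$, so $a=b=2\omega$.
Thus the class induces $C_5[\omega]$, with parts
$O,\,X,\,A'\setminus X',\,A\setminus X,\,X'$ in cyclic order.
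\end{proof}

\subsection{Proofs of (\ref{e:main}) and (\ref{e:stab})}\label{s:ineq}
We prove the following statement for trigraphs. Taking $|S|=\alpha_1(G)$ gives
both inequalities.

\begin{thm}\label{t:tri}
Every trigraph satisfies $0\le\lambda(V)\le20\delta(V)$, and if
$\lambda(V)=20\delta(V)$ then it is basic. Moreover, for every
$\theta\in[0,1]$ there is a graph $J$ as in Theorem~\ref{t:stab} for which the
left side of \eqref{e:stab} is at most $\delta(V)$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The induction hypothesis
applies to the trigraph induced on each $Z_u$. Since $\sum_u\ell(u)\ge0$,
\eqref{e:step} gives $\lambda(V)\ge0$. By \eqref{e:step} and
Lemma~\ref{l:count},
\begin{align*}
n\big(20\delta(V)-\lambda(V)\big)&\ge\sum_u\big(5g(u)-\ell(u)\big)
=4H+8p+9q+8r-20T\\
&=\big(2(p+q)-4T\big)+4\big(H+\tfrac32(p+q)+\tfrac53r-4T\big)+q+\tfrac43r.
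\end{align*}
All four summands are non-negative, by Lemmas~\ref{l:count} and~\ref{l:key}.
If $\lambda(V)=20\delta(V)$, then they all vanish, and the trigraph is basic by
Lemma~\ref{l:key}.

The same two lemmas give
\[
\sum_ug(u)\ge\tfrac12(p+q)+\tfrac13r=\tfrac13\sum_uD(u).
\]
Combining this with \eqref{e:easy}, we find a vertex $u$ with
\[
g(u)\ge\tfrac\theta3D(u)+(1-\theta)h(u)^2.
\]
Let $J$ be the join of the complete bipartite graph with parts $A_u,B_u$ and
the graph that the induction hypothesis supplies for $Z_u$. Then the left side
of \eqref{e:stab} is at most $g(u)/4+\delta(Z_u)\le\delta(V)$.
\end{proof}

\subsection{Characterizing the extremal graphs}\label{s:ext}
For a partition $(X,Y)$ of $V$ let
\[
\rho(X,Y)=(|X|-|Y|)^2+4N(X,Y).
\]
Then $4(e(X)+e(Y))=n^2-2N(V,V)+\rho(X,Y)$, so every trigraph satisfies
\begin{equation}\label{e:rho}
4\delta(V)=2\lambda(V)-\min\rho.
\end{equation}

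\begin{proof}[Equality in Theorem~\ref{t:main}]
The quantity $20\delta(V)-\lambda(V)$ is non-negative, and for fixed $G$ it is
strictly decreasing in $|S|$. So $G$ attains equality in \eqref{e:main} if and
only if this quantity vanishes for some $S$. By Theorem~\ref{t:tri} we need
only consider basic trigraphs. Let the factors be $K_{t_i,t_i}$ and $C_5[s_j]$.
Then $\lambda(V)=5\sum_js_j^2$. By \eqref{e:rho} and Theorem~\ref{t:tri},
equality holds if and only if every partition has $\rho\ge9\sum_js_j^2$. This
is trivially true if there is no pentagonal factor.

Non-adjacent vertices with equal neighborhoods can be kept on the same side of
a maximum cut, so we consider only partitions that split no part of any factor.
A factor $K_{t,t}$ then contributes $0$ to $N(X,Y)$, and $0$ or $\pm2t$ to
$|X|-|Y|$. The complement of a pentagon is a pentagon, so the possible
contributions of a factor $C_5[s]$ to $(N(X,Y),\,|X|-|Y|)$ are
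\[
(0,\pm5s),\qquad(2s^2,\pm3s),\qquad(2s^2,\pm s),
\]
and some pairs with first entry $4s^2$.

With two or more pentagonal factors we can achieve
$\rho=8\sum_js_j^2+(\sum_j\pm s_j)^2$ for any choice of signs. The last square
has mean $\sum_js_j^2$ and is not constant, so equality fails.

With exactly one pentagonal factor $C_5[s]$, a contribution $4s^2$ to $N(X,Y)$
gives $\rho\ge16s^2$. Hence equality holds if and only if every
$z=|\sum_i\varepsilon_it_i|$ satisfies
\[
(2z-5s)^2\ge9s^2,\qquad(2z-3s)^2\ge s^2,\qquad(2z-s)^2\ge s^2.
\]
These conditions exclude exactly the values $z\in(0,s)\cup(s,4s)$.
\end{proof}

\begin{proof}[Sharpness in Theorem~\ref{t:stab}]
We have just seen that $\delta(C_5[s])=s^2/4$. Five triples of vertices of
$C_5$ span exactly one edge, and each pair lies in at most two of them. A
complete multipartite graph has no such triple, so $C_5$ needs at least three
changes. Choosing a random vertex from each part of $C_5[s]$ and averaging, we
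see that $C_5[s]$ needs at least $3s^2=12\delta(C_5[s])$ changes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:odd}]
For odd $n$ we have $\delta(G)\ge1/4$, and we must determine when equality
holds. The listed graphs with $G_0=C_5$ attain it by Theorem~\ref{t:main}. If
$G_0=K_{j,j+1}$, let $S$ consist of the edges inside the factors. Then
$\lambda(V)=\min\rho=1$, so $\delta(G)\le\delta(V)=1/4$ by \eqref{e:rho}.

Conversely, let $\delta(G)=1/4$ and $|S|=\alpha_1(G)$. If $h(u)$ is even, then
$|Z_u|$ is odd, and so $4\delta(Z_u)\ge1$. Thus $4\delta(Z_u)+h(u)^2\ge1$ for
every $u$. By \eqref{e:step} and \eqref{e:easy},
\[
n=4n\delta(V)\ge\sum_u\big(4\delta(Z_u)+h(u)^2\big)+2r\ge n+2r.
\]
Hence $r=0$, and $|h(u)|\le1$ for all $u$.

As $r=0$, we have $C(u,w)=C(v,w)$ for all $uv\in S$ and $w\in V$. So no edge of
$C$ lies inside a component of $(V,S)$, and two distinct components $K,K'$ are
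either completely adjacent or completely non-adjacent. Suppose the latter
occurs. If one of them is a single vertex $u$, then $h(u)\ge2$. Otherwise, an
edge $uv\in S$ in $K$ has $h(u)+h(v)\ge2|K'|\ge4$. Both are impossible.

Thus $G$ is the join of the components of $(V,S)$, which are triangle-free, and
$h(u)=|K|-2|A_u|$ for $u$ in a component $K$. A component of order $2t$ is
$t$-regular, and so is $K_{t,t}$. By \eqref{e:glue}, there is exactly one
component $K$ of odd order, say $2j+1$. Its degrees are $j$ or $j+1$. If some
vertex has degree $j+1$, then each of its neighbors is adjacent to all $j$
vertices outside its neighborhood, and $K$ is $K_{j,j+1}$. Otherwise $K$ is
$j$-regular, and
\[
|K|=\sum_uh(u)=\lambda(G)\le20\delta(G)=5.
\]
So $K$ is $K_{0,1}$ or $C_5$. In the latter case $G$ attains equality in
\eqref{e:main}, which gives the condition on the $t_i$.
\end{proof}

\section{Concluding remarks}

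\subsection*{The role of the pentagon.}
By \eqref{e:rho}, a complete bipartite graph has $\delta(G)=\lambda(G)/4$. The
inequality $\delta(G)\ge\lambda(G)/4$ is the same as
$\alpha_1(G)+2\tau_B(G)\le m$, which fails for every non-bipartite
triangle-free graph. Answering a question in~\cite{NS}, Puleo~\cite{P17} showed
that it fails even if we need only destroy the triangles, with any constant
greater than $1$ in place of $2$. Theorem~\ref{t:main} is equivalent to
\[
\alpha_1(G)+2\tau_B(G)\le m+8\delta(G).
\]
So it bounds this failure, and shows that, relative to $\delta(G)$, no graph
does worse than the pentagon.

\subsection*{Algorithmic aspects.}
Given $G$ and a triangle-independent set $S$, our proof finds in polynomial
time a cut with at most $(2n^2+m-9|S|)/10$ uncut edges. The lemmas use only
explicit cuts of the sets $U_u$, and the random ones can be derandomized by
conditional expectations. Norin and Sun asked whether a cut meeting their bound
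can be found efficiently from $G$ alone. We do not settle this. In our
procedure $B_u$ depends only on $G$, but $A_u$ still depends on $S$.

\subsection*{Triangle-free graphs.}
Erd\H{o}s conjectured that every triangle-free graph has
$\tau_B(G)\le n^2/25$. Inequality \eqref{e:main} implies this only in the known
range $m\ge n^2/5$. Its constant is optimal, but we do not determine the least
possible $\delta(G)$ for every given $n$ and $\lambda(G)$.

\begin{thebibliography}{10}

\bibitem{ACN} N.~Ailon, M.~Charikar and A.~Newman, \emph{Aggregating
inconsistent information: ranking and clustering}, J. ACM \textbf{55} (2008),
Article 23.

\bibitem{EFPS} P.~Erd\H{o}s, R.~Faudree, J.~Pach and J.~Spencer, \emph{How to
make a graph bipartite}, J. Combin. Theory Ser. B \textbf{45} (1988), 86--98.

\bibitem{EGT} P.~Erd\H{o}s, T.~Gallai and Zs.~Tuza, \emph{Covering and
independence in triangle structures}, Discrete Math. \textbf{150} (1996),
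89--101.

\bibitem{EGS} P.~Erd\H{o}s, E.~Gy\H{o}ri and M.~Simonovits, \emph{How many
edges should be deleted to make a triangle-free graph bipartite?}, in Sets,
Graphs and Numbers, North-Holland, 1992, 239--263.

\bibitem{Fur} Z.~F\"uredi, \emph{A proof of the stability of extremal graphs,
Simonovits' stability from Szemer\'edi's regularity}, arXiv:1501.03129.

\bibitem{KRS} D.~Kor\'andi, A.~Roberts and A.~Scott, \emph{Exact stability for
Tur\'an's theorem}, Adv. Comb. (2021), Paper No.~9.

\bibitem{NS} S.~Norin and Y.~R.~Sun, \emph{Triangle-independent sets vs. cuts},
arXiv:1602.04370.

\bibitem{P15} G.~J.~Puleo, \emph{On a conjecture of Erd\H{o}s, Gallai, and
Tuza}, arXiv:1311.5332.

\bibitem{P17} G.~J.~Puleo, \emph{Graphs with $\alpha_1$ and $\tau$ both large},
arXiv:1705.04745.

\bibitem{Xu} H.~Xu, \emph{A note on bipartite subgraphs and
triangle-independent sets}, arXiv:1512.06202.

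\end{thebibliography}
\end{document}
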